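\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\bar}{\overline}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}_\infty}
\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Close conjugates and Mahler's root separation bound in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent
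By an inequality of Mahler, two roots of a separable polynomial of degree $n$ and height $H$ are at distance $\gg H^{-(n-1)}$. Whether irreducible polynomials attain this exponent has been open in every degree $n\geq 4$, over the integers and over $\F_q[T]$.

We show that they do over $\F_q[T]$ in the following cases, where $p$ is the characteristic: (a) for all $n$ if $p=2$; (b) whenever $p\nmid n(n-1)(n-2)$; and (c) whenever $p\nmid n-1$ and either $n$ is odd or $q\geq n$. The polynomials describe fibres of rational functions with dihedral symmetry, taken above points that approach a critical value as fast as Liouville's inequality allows. The degrees $n\equiv 1 \bmod p$ in odd characteristic, and some even degrees over small fields, remain open.

As an application, we find the complete set of values of the difference $w_n-w_n^*$ of the exponents of Mahler and Koksma on $\F_q\lau{1/T}$, for odd $q>2n+1$ with $p\nmid n-1$. It is the whole interval $[0,n-1]$.
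\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $P(X)=a_nX^n+\dots+a_0$ be a separable polynomial of degree $n$ with coefficients in $\F_q[T]$, where $q$ is a power of a prime $p$. We measure size by the absolute value with $|T|=q$, and write $H(P):=\max |a_i|$ for the height of $P$ and $\sep(P)$ for the least distance between two of its roots. The discriminant of $P$ is a nonzero polynomial in $T$, so it has absolute value at least $1$. This gives
\begin{equation}\label{mahler}
\sep(P)\geq H(P)^{-(n-1)},
\end{equation}
the function field version of an inequality of Mahler \cite{Mahler64}. We study the question \emph{whether the exponent in \eqref{mahler} is the correct one for irreducible $P$}. To make this precise, let $e(n,q)$ be the supremum of the real numbers $e$ such that $\sep(P)\leq H(P)^{-e}$ for infinitely many separable irreducible $P$ of degree $n$. Then $e(n,q)\leq n-1$, and we will prove equality for all pairs $(n,q)$ outside an explicit list.

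We begin with the role of this question in Diophantine approximation and with what is known about it. After that we explain the construction and state the results.

\subsection{Connections}
For $\xi\in\F_q\lau{1/T}$, \emph{Mahler's exponent} $w_n(\xi)$ is the supremum of the $w$ such that
$$0<|P(\xi)|\leq H(P)^{-w}$$
for infinitely many $P\in\F_q[T][X]$ of degree at most $n$. \emph{Koksma's exponent} $w_n^*(\xi)$ is the supremum of the $w$ such that
$$0<|\xi-\alpha|\leq H(\alpha)^{-w-1}$$
for infinitely many $\alpha$ of degree at most $n$ over $\F_q(T)$. Here $H(\alpha)$ is the height of the primitive minimal polynomial of $\alpha$. The two are related by
\begin{equation}\label{ww}
w_n^*(\xi)\leq w_n(\xi)\leq w_n^*(\xi)+n-1;
\end{equation}
see Wirsing \cite{Wirsing} for real numbers, and Bell and Bugeaud \cite{BB} for power series. The exponents differ when the polynomials that are small at $\xi$ have several roots near $\xi$. Thus root separation governs the problem of finding the possible values of $w_n-w_n^*$, for which we refer to \cite{Bugeaud03,BugeaudBook}.

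\subsection{Review of previous work}
Most of the literature concerns the analogous exponent $e(n,\Z)$ for integer polynomials; see the survey \cite{BM10}. It is easy to see that $e(2,\Z)=1$. Evertse \cite{Evertse} and Sch\"onhage \cite{Schonhage} proved that $e(3,\Z)=2$. For higher degrees, Bugeaud and Mignotte \cite{BM04} obtained the lower bound $n/2$ for even $n$, and Beresnevich, Bernik and G\"otze \cite{BBG} showed that the exponent $(n+1)/3$ is reached by many polynomials. The best published bound that we know of is
$$e(n,\Z)\geq \frac n2+\frac{n-2}{4(n-1)},$$
due to Bugeaud and Dujella \cite{BD11}. The same authors reach $(2n-1)/3$ with reducible polynomials \cite{BD14}. We know of no better bounds for $e(n,q)$, and of no degree $n\geq4$ in which either exponent has been determined.

That $w_n$ and $w_n^*$ can differ was shown by R.\,C.~Baker \cite{Baker}, using Schmidt's construction of $T$-numbers \cite{Schmidt}. Bugeaud \cite{Bugeaud03} combined this construction with families of polynomials that have close roots, and by \cite{BD11} the difference takes on the reals every nonnegative value below the bound just displayed. For power series, Ooto proved that $w_2-w_2^*$ takes every value in $[0,1]$ \cite{Ooto17}, and gave examples with $w_n\neq w_n^*$ for all $n\geq2$ \cite{Ooto18}.

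The feature of characteristic $p$ that we use goes back to Mahler \cite{Mahler49}: there are algebraic series of degree greater than two for which Liouville's inequality is sharp. Osgood \cite{Osgood} gave examples that are roots of rational functions, such as $(1+1/T)^{1/m}$; compare \cite{Voloch}. If one multiplies the minimal polynomial of such a series of degree $n-1$ by that of a very good rational approximation, one gets a \emph{reducible} polynomial for which \eqref{mahler} is sharp up to a constant. The difficulty is to make the two close roots conjugate.

\subsection{The method of construction}
Let $\varphi$ be a rational function of degree $n$, and suppose that $\varphi-\eta$ has a double zero at which $\varphi'$ vanishes to order $\nu$. (In odd characteristic $\nu=1$, but in characteristic two the ramification is wild and $\nu$ can be large.) For $z$ near $\eta$, the equation $\varphi(X)=z$ has two roots at distance about $|z-\eta|^{\nu/2}$. If $\eta$ has rational approximations $z$ of order $d$, this gives the separation exponent $d\nu/2$. So we need $d\nu=2n-2$, which means that the conjugates of a single critical point must account for all the ramification of $\varphi$. We achieve this with twisted forms of the functions
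$$x\longmapsto x^r\,\frac{x^{n-r}+a}{ax^{n-r}+1},\qquad r\in\{1,2\},$$
in three different ways:
\begin{enumerate}
\item for $p=2$ and $n$ even, we take $(d,\nu)=(n-1,2)$, and $\eta$ is one of Osgood's series;
\item for $p=2$ and $n$ odd, we take $(d,\nu)=(2,n-1)$, and $\eta$ is quadratic;
\item for $p$ odd, we take $(d,\nu)=(2n-2,1)$. A dihedral group permutes the critical values simply transitively, and the approximations come from Frobenius.
\end{enumerate}

\begin{example}\label{exintro}
Let $q=2$, $a=T^2+T+1$ and $j=(4^k-1)/3$ with $k\geq1$. The first construction gives the irreducible quartic
$$T^j(T+1)X^4+a(T+1)^{j+1}X^3+aT^{j+1}X+T(T+1)^j.$$
Its height is $2^{j+3}$, while its discriminant $a^4T^2(T+1)^2$ does not depend on $j$. Two of its roots are at distance $\asymp 2^{-3j}$.
\end{example}

\subsection{Results}
Call a pair $(n,q)$ \emph{exceptional} if $q$ is odd and either
\begin{itemize}
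\item $p$ divides $n-1$; or
\item one of the numbers $n$, $n-2$ is divisible by $p$ and the other is divisible by $q+1$.
\end{itemize}
The second case can occur only when $n$ is even and $q<n$. In particular, $(n,q)$ is not exceptional if $p=2$ or $p>n$.

\begin{theorem}[{Props.\ \ref{even}, \ref{odd} \& \ref{main}}]\label{thmA}
Let $n\geq3$ and suppose that $(n,q)$ is not exceptional. There are a constant $c$ and infinitely many separable polynomials $P\in\F_q[T][X]$ of degree $n$, irreducible over $\bar\F_q(T)$, such that
$$H(P)^{-(n-1)}\leq \sep(P)\leq c\,H(P)^{-(n-1)}.$$
In particular, $e(n,q)=n-1$.
\end{theorem}

In odd characteristic, if $q$ is not too small, we can arrange that the close roots lie in $\F_q\lau{1/T}$. This leads to the following result.

\begin{theorem}[{Props.\ \ref{transfer} \& \ref{alldelta}}]\label{thmB}
Let $n\geq3$, and let $q>2n+1$ be odd with $p\nmid n-1$. For every $\delta\in[0,n-1]$ and every sufficiently large real number $w$, there is a transcendental $\xi\in\F_q\lau{1/T}$ with
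$$w_n^*(\xi)=w\qquad\mbox{and}\qquad w_n(\xi)=w+\delta.$$
Hence $w_n-w_n^*$ takes every value permitted by \eqref{ww}.
\end{theorem}

\subsection{Some open problems}
\begin{itemize}
\item We have not determined $e(n,q)$ for the exceptional pairs. When $p$ is odd and divides $n-1$, the dihedral group of order $2n-2$ in general has no faithful action on the projective line, so a different construction seems necessary.
\item Does Theorem \ref{thmB} hold in characteristic two? Our constructions do not guarantee that the close roots lie in $\F_q\lau{1/T}$.
\item All three constructions depend on positive characteristic, and they give no information about $e(n,\Z)$.
\end{itemize}

\begin{notation}
We write $A=\F_q[T]$, $K=\F_q(T)$ and $K_\infty=\F_q\lau{1/T}$, and let $\C$ be the completion of an algebraic closure of $K_\infty$. A polynomial in $A[X]$ is \emph{primitive} if its coefficients have no common factor. In a quadratic extension of $K$, a bar denotes conjugation; it acts on polynomials through their coefficients. The constants implied by $\ll$ and $\asymp$ may depend on the family of polynomials under consideration, but not on the member of the family.
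\end{notation}

\section{Detailed method: close roots from critical values}

\subsection{Heights}
We collect the standard inequalities that we need. If $P\in\C[X]$ has leading coefficient $a_n$ and roots $\alpha_i$, then Gauss's lemma gives
\begin{equation}\label{gauss}
H(P)=|a_n|\prod_i\max(1,|\alpha_i|).
\end{equation}
For $|\xi|,|\xi'|\leq1$ we also have
\begin{equation}\label{lip}
H(P(X+\xi))=H(P)\qquad\mbox{and}\qquad |P(\xi)-P(\xi')|\leq H(P)\,|\xi-\xi'|.
\end{equation}

\begin{lemma}\label{heights}
Let $P\in A[X]$ be separable of degree $n\geq2$, and let $\alpha\neq\alpha'$ be roots of $P$.
\begin{enumerate}
\item[\textup{(a)}] We have $|\alpha-\alpha'|\geq H(P)^{-(n-1)}$.
\item[\textup{(b)}] If $|\alpha|\leq1$, then $H(P)^{2-n}\leq|P'(\alpha)|\leq H(P)\,|\alpha-\alpha'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $1\leq|\disc P|=|a_n|^{2n-2}\prod_{i<j}|\alpha_i-\alpha_j|^2$. Bound every difference other than $\alpha-\alpha'$ by $\max(1,|\alpha_i|)\max(1,|\alpha_j|)$. Then (a) follows from \eqref{gauss}.

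The upper bound in (b) also follows from \eqref{gauss}. For the lower bound, write $P=(X-\alpha)P_1$, so that $H(P_1)=H(P)$. Then
$$1\leq|\disc P|=|P'(\alpha)|^2\,|\disc P_1|\leq|P'(\alpha)|^2H(P)^{2n-4}.\qedhere$$
\end{proof}

\begin{lemma}[Liouville's inequality]\label{liouville}
Let $\gamma$ be algebraic of degree $d$ over $K$ with $|\gamma|\leq1$. If $F\in A[X]$ has degree at most $n$ and $F(\gamma)\neq0$, then
$|F(\gamma)|\geq H(F)^{-(d-1)}H(\gamma)^{-n}$.
\end{lemma}

\begin{proof}
The resultant of $F$ and the minimal polynomial of $\gamma$ is a nonzero element of $A$. By \eqref{gauss}, its absolute value is at most $|F(\gamma)|\,H(F)^{d-1}H(\gamma)^n$.
\end{proof}

\subsection{Fibres near a double point}

\begin{lemma}\label{double}
Let $\varphi\in\C(X)$ and $\theta,\eta\in\C$. Suppose that $\varphi-\eta$ has a zero of order exactly $2$ at $\theta$, and that $\varphi'$ has a zero of finite order $\nu$ there. For $z\neq\eta$ sufficiently close to $\eta$, the equation $\varphi(X)=z$ has two distinct simple solutions $\alpha,\alpha'$ with
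$$|\alpha-\theta|=|\alpha'-\theta|\asymp|z-\eta|^{1/2}\qquad\mbox{and}\qquad|\alpha-\alpha'|\asymp|z-\eta|^{\nu/2}.$$
\end{lemma}

\begin{proof}
On a small disc around $\theta$ we have $\varphi-\eta=(X-\theta)^2u(X)$, where $u$ is analytic and has constant absolute value $c>0$. For $z$ close to $\eta$, Weierstrass preparation gives $\varphi-z=(X-\alpha)(X-\alpha')v(X)$, with $\alpha,\alpha'$ in the disc and $|v|=c$ on the disc. Evaluating the first formula at $\alpha$ and at $\alpha'$ gives
$|z-\eta|=c|\alpha-\theta|^2=c|\alpha'-\theta|^2$.
Differentiating the second gives $c|\alpha-\alpha'|=|\varphi'(\alpha)|\asymp|\alpha-\theta|^\nu$.
\end{proof}

\section{Construction in characteristic two}

In this section $p=2$. The polynomials will have coefficients in $\F_2[T]$ and will be irreducible over $\bar\F_2(T)$, so they serve for every even $q$. They are separable, since they are irreducible and have a simple root.

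\subsection{Even degree}

\begin{proposition}\label{even}
Let $n\geq4$ be even, $m=n-1$ and $a=T^2+T+1$. For a power $Q>1$ of $2$ with $Q\equiv1\bmod m$, put $j=(Q-1)/m$ and
$$P=T^j(T+1)X^n+a(T+1)^{j+1}X^{m}+aT^{j+1}X+T(T+1)^j.$$
Then $P$ is irreducible over $\bar\F_2(T)$, and $\sep(P)\ll H(P)^{-(n-1)}$ as $Q\to\infty$.
\end{proposition}

\begin{proof}
Put $\tau=1+1/T$, so that
\begin{equation}\label{Peven}
T^{-j-1}P=\tau X^n+\tau^j+a(\tau^{j+1}X^m+X).
\end{equation}
Let $s\in K_\infty$ be the $m$-th root of $\tau$ with $|s-1|=q^{-1}$. Since $\tau^j=s^{Q-1}$, the substitution $x=sX$ turns $P(X)=0$ into
$$\varphi(x)=s^Q,\qquad\mbox{where}\quad\varphi(x)=\frac{x(x^m+a)}{ax^m+1}.$$
We compute
$$\varphi(x)+1=\frac{(x^{n/2}+1)^2+ax(x^{n/2-1}+1)^2}{ax^m+1}\qquad\mbox{and}\qquad\varphi'(x)=\frac{a(x^m+1)^2}{(ax^m+1)^2}.$$
Exactly one of $n/2$ and $n/2-1$ is odd, and $m$ is odd, so both functions vanish to order exactly $2$ at $x=1$. As $|s^Q-1|=q^{-Q}$, Lemma \ref{double} gives two roots of $P$ at distance $\asymp q^{-Q}$. On the other hand, $H(P)=q^{j+3}\asymp q^{Q/m}$. This proves the estimate.

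The Newton polygon of $P$ at the place $T+1$ has vertices $(0,j)$, $(1,0)$ and $(n,1)$. Hence $P$ has an irreducible factor of degree at least $n-1$ over $\bar\F_2(T)$, and it remains to exclude a root $X_0\in\bar\F_2(T)$.

We work at a zero of $a$. This zero is simple, and $\tau$ and $\tau-1$ are units there. By \eqref{Peven}, $X_0$ is a unit too. Since $j$ is odd, we have
$$\tau\bigl(X_0^{n/2}+\tau^{(j-1)/2}\bigr)^2=a(\tau^{j+1}X_0^m+X_0).$$
The left hand side vanishes at our place, hence vanishes to order at least $2$. So both expressions in brackets vanish there, and in the residue field we get $X_0^{m+1}=\tau^{j-1}$ and $X_0^{m-1}=\tau^{-j-1}$. Dividing gives $X_0=\tau^j$, and then $\tau^{Q}=\tau^{jm+1}=1$. Thus $\tau=1$ in the residue field, a contradiction.
\end{proof}

\subsection{Odd degree}
Let $\omega\in K_\infty$ be the root of $\omega^2+T\omega+1=0$ with $|\omega|=q$, so that $\bar\omega=1/\omega$. Put
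$$\pi=\omega^3+\omega+1,\qquad a=\pi\bar\pi=T^3+T^2+1,\qquad U=X+\omega,\qquad V=X+\bar\omega.$$

\begin{proposition}\label{odd}
Let $n\geq3$ be odd and $m=n-2$. For $N\geq1$, put $y=\bar\pi\omega^N$ and
$$P=y\,U^2(U^m+aV^m)+\bar y\,V^2(V^m+aU^m).$$
Then $P\in\F_2[T][X]$ has degree $n$ and is irreducible over $\bar\F_2(T)$. As $N\to\infty$, we have $H(P)\to\infty$ and $\sep(P)\ll H(P)^{-(n-1)}$.
\end{proposition}

\begin{proof}
The coefficients of $P$ are traces of elements of $\F_2[\omega,\omega^{-1}]$, so they lie in $\F_2[T]$. Clearly $H(P)\ll q^N$. In terms of $x=U/V$ we have
$$P/V^n=yx^n+a\bar yx^m+ayx^2+\bar y.$$
The polynomial $\pi$ in $\omega$ has simple zeros, and none of them is a zero of $\bar\pi=\omega^{-3}(\omega^3+\omega^2+1)$. So the right hand side is an Eisenstein polynomial at any zero of $\pi$. It follows that the binary form of degree $n$ attached to $P$ is irreducible over $\bar\F_2(\omega)$. Hence $P$ has degree $n$ and is irreducible over $\bar\F_2(T)$.

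The equation $P=0$ reads $\varphi(x)=\bar y/y$, where
$$\varphi(x)=\frac{x^2(x^m+a)}{ax^m+1}\qquad\mbox{and}\qquad\varphi'(x)=\frac{(a+1)^2x^{n-1}}{(ax^m+1)^2}.$$
We have $|\bar y/y|\asymp q^{-2N}$. Lemma \ref{double}, with $\theta=\eta=0$ and $\nu=n-1$, gives two solutions near $x=0$ at distance $\asymp q^{-N(n-1)}$. The change of variables from $x$ to $X$ does not depend on $N$ and sends $0$ to $\omega$. So $\sep(P)\ll q^{-N(n-1)}\ll H(P)^{-(n-1)}$. Finally, $H(P)\to\infty$ by Lemma \ref{heights}(a).
\end{proof}

\section{Construction in odd characteristic}

Throughout this section, $p$ is odd, $n\geq3$, and $m=n-1$ is not divisible by $p$.

\subsection{A rational function with two free critical points}
For $\beta\in\F_q\setminus\{0,1\}$, consider the rational function
$$R(Z)=\frac{Z^m(1-Z)}{\beta Z-1}$$
of degree $n$. A direct computation gives
\begin{equation}\label{sym}
R(Z)\,R\Bigl(\frac1{\beta Z}\Bigr)=\beta^{-n}
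\end{equation}
and
$$R'(Z)=-\frac{Z^{m-1}S(Z)}{(\beta Z-1)^2},\qquad\mbox{where}\quad S(Z)=m\beta Z^2-\bigl(n+(n-2)\beta\bigr)Z+m.$$
The roots $\rho,\rho'\in\F_{q^2}$ of $S$ satisfy $\rho\rho'=1/\beta$. They are different from $0$, $1$ and $1/\beta$, since $S$ takes the values $m$, $\beta-1$ and $1-1/\beta$ at these points. The equation $S(\rho)=0$ can be rewritten as
\begin{equation}\label{crit}
\frac{1-\rho}{\beta\rho-1}=n-2-m\rho.
\end{equation}

\begin{definition}
We call $\beta$ \emph{good} if $R(\rho)\neq R(\rho')$. By \eqref{sym}, this is equivalent to $\beta^nR(\rho)^2\neq1$. We call $\beta$ \emph{split} if $\rho\in\F_q$.
\end{definition}

\begin{lemma}\label{good}
If $(n,q)$ is not exceptional, there is a good $\beta$. If $q>2n+1$, there is a $\beta$ that is good and split.
\end{lemma}

\begin{proof}
Choose $a\in\bar\F_q$ with $a^2=\beta$, and put $x=a\rho$ and $y=(a-x)/(ax-1)$. Then $a^nR(\rho)=x^my$, so $\beta$ is good if and only if $(x^my)^2\neq1$. Replacing $\rho$ by $\rho'$ replaces $(x,y)$ by $(1/x,1/y)$. Thus the equations $S(\rho)=0$ and \eqref{crit} give
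\begin{equation}\label{xy}
m\Bigl(x+\frac1x\Bigr)=(n-2)a+\frac na,\qquad y=(n-2)a-mx,\qquad\frac1y=(n-2)a-\frac mx.
\end{equation}

Suppose first that $p\nmid n(n-2)$. Then $p\geq5$. Put $\beta_1=n/(n-2)$ and choose $\beta\in\F_q\setminus\{0,1,\beta_1,\beta_1^2\}$. We claim that $\beta$ or $\beta_1^2/\beta$ is good. If $a$ is replaced by $\beta_1/a$, the first equation in \eqref{xy} is unchanged, so we can keep $x$. Then $y$ is replaced by $n/a-mx=-1/y$. If neither parameter is good, we get $x^{2m}y^2=x^{2m}y^{-2}=1$, and so $y^4=1$. This means that
$$(n-2)a-\frac na=y+\frac1y\in\{0,2,-2\}.$$
It follows that $\beta\in\{\beta_1,1,\beta_1^2\}$, contrary to our choice.

Now suppose that $p$ divides $n$ or $n-2$, and let $x\in\bar\F_q$ have order $2(q+1)$. Then $x^q=-1/x$ and $x^4\neq1$, so $(x+1/x)^2\in\F_q\setminus\{0,4\}$.
\begin{itemize}
\item If $p\mid n$, take $a=(x+1/x)/2$. Then \eqref{xy} holds with $y=-1/x$, and $(x^my)^2=x^{2(n-2)}$. This is not $1$, because $q+1\nmid n-2$.
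\item If $p\mid n-2$, take $a=2/(x+1/x)$. Then \eqref{xy} holds with $y=-x$, and $(x^my)^2=x^{2n}$. This is not $1$, because $q+1\nmid n$.
\end{itemize}
In both cases $\beta=a^2$ lies in $\F_q\setminus\{0,1\}$ and is good.

Finally, let $q>2n+1$. The polynomial
$$Z(m-nZ)(n-2-mZ)\bigl(Z^{n-2}(m-nZ)^n-(n-2-mZ)^{n-2}\bigr)$$
has degree at most $2n+1$. It is nonzero: its last factor has degree $2n-2$ if $p\nmid n$, and has nonzero constant term if $p\mid n$. Choose $\rho\in\F_q$ at which it does not vanish, and put
$$\beta=\frac{m-n\rho}{\rho(n-2-m\rho)}.$$
Then $\beta\neq0$ and $S(\rho)=0$. If $\beta=1$, then $S=m(Z-1)^2$ and $\rho=1$, which is a zero of the last factor above. So $\beta\neq1$. By \eqref{crit},
$$\beta^nR(\rho)^2=\frac{\rho^{n-2}(m-n\rho)^n}{(n-2-m\rho)^{n-2}}\neq1.\qedhere$$
\end{proof}

From now on we fix a good $\beta$ and write
$$\tau_0=R(\rho),\qquad\tau_0'=R(\rho'),\qquad u_0=\tau_0+\tau_0'\in\F_q.$$
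Since $\rho\neq\rho'$, the function $R'$ has a simple zero at $\rho$. So $R(Z)-\tau_0=c_2(Z-\rho)^2+\cdots$ with $c_2\neq0$.

\begin{lemma}\label{monodromy}
For a variable $z$, the equation $R(Z)=z$ has Galois group $S_n$ over $\bar\F_q(z)$.
\end{lemma}

\begin{proof}
The group is transitive. The ramification above $0$ is tame of type $(m,1)$, so the group contains an $(n-1)$-cycle and is doubly transitive. The critical points of $R$ are $0,\infty,\rho,\rho'$, and only $\rho$ lies above $\tau_0$. So the group contains a transposition, and hence all transpositions.
\end{proof}

\subsection{A quadratic extension}
We will use the symmetry \eqref{sym} to place both $\tau_0$ and $\tau_0'$ above the infinite place of $K$. For a nonconstant $f\in A$, let $\tau\in\C$ satisfy
\begin{equation}\label{tau}
\tau^2-\Bigl(u_0+\frac1f\Bigr)\tau+\beta^{-n}=0,\qquad\mbox{that is,}\qquad(\tau-\tau_0)(\tau-\tau_0')=\frac\tau f,
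\end{equation}
and put $L=K(\tau)$. The discriminant $\Delta$ of the first equation satisfies
\begin{equation}\label{Delta}
f^2\Delta=(\tau_0-\tau_0')^2(f-f_1)(f-f_2),\qquad\mbox{where}\quad f_{1},f_2=\frac{-1}{u_0\pm2\beta^{-n/2}}\in\bar\F_q.
\end{equation}
The nonconstant polynomials $f-f_1$ and $f-f_2$ differ by a nonzero constant, so they are coprime and not both squares. Hence $L/K$ is quadratic. We have $\tau\bar\tau=\beta^{-n}$ and $|\tau|=|\bar\tau|=1$, and $f\tau$ is integral over $A$. By Hensel's Lemma we can choose the root $\tau$ so that
$$|\tau-\tau_0|=|f|^{-1}.$$

\begin{lemma}\label{norm}
For every $b\in\F_q^*$, there is an $f$ with the following properties\textup{:} it is a composition of one or two quadratic polynomials, its leading coefficient is $b$ times a square, and $\beta$ is a norm from $L$ to $K$.
\end{lemma}

\begin{proof}
Squares are norms, and so is $\beta^{-n}=\tau\bar\tau$. If $\beta$ is a square or $n$ is odd, we can therefore take $f=bT^2$.

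Suppose that $n$ is even and $\beta$ is not a square. Then $f_1,f_2\in\F_q$. Put $e=(f_2-f_1)/b$ and $f=f_1+bg^2$, so that $(f-f_1)(f-f_2)=b^2g^2(g^2-e)$. If $e$ is not a square, take $g=T$. If $e=e_1^2$, take $g=e_1+b'T^2$, where $-2e_1/b'$ is not a square. In both cases, \eqref{Delta} shows that $\Delta$ is the product of a constant, a square and a monic irreducible quadratic polynomial. Each of these is a norm from $\F_{q^2}(T)=K(\sqrt\beta)$. So the quadratic form $X_0^2-\beta X_1^2-\Delta X_2^2$ is isotropic over $K$, and hence $\beta$ is a norm from $K(\sqrt\Delta)=L$.
\end{proof}

\begin{example}
For $n=4$ and $q=5$, take $\beta=3$. Then $\rho^2=3$, $\tau_0=3+\rho$ and $\tau_0'=3-\rho$, so $\beta$ is good. We find $u_0=1$, $f_1=1$ and $f_2=3$, and for $b=1$ the lemma gives $f=T^2+1$.
\end{example}

\subsection{The polynomials}

\begin{proposition}\label{main}
Suppose that $(n,q)$ is not exceptional. There exist an algebraic $\theta\in\C$ with $|\theta|\leq1$ and infinitely many primitive separable $P\in A[X]$ of degree $n$, irreducible over $\bar\F_q(T)$, each having roots $\alpha\neq\alpha'$ with
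$$|\alpha-\alpha'|\asymp H(P)^{-(n-1)},\qquad|\alpha-\theta|\ll H(P)^{-(n-1)},\qquad|P'(\alpha)|\asymp H(P)^{2-n}.$$
The degree of $\theta$ over $K$ is at least $2n-2$. If $q>2n+1$, we can arrange that $\theta,\alpha,\alpha'\in K_\infty$.
\end{proposition}

\begin{proof}
Choose a good $\beta$ by Lemma \ref{good}, and take it split if $q>2n+1$. Choose $f$ by Lemma \ref{norm}, with $b=c_2\tau_0(\tau_0-\tau_0')$ if $\beta$ is split and $b=1$ otherwise. Fix $\lambda_0\in L$ with $\lambda_0\bar\lambda_0=1/\beta$, and put $\kappa=\lambda_0^m/\tau$. Then $\kappa\bar\kappa=\beta$, so $\lambda_0\kappa$ has norm $1$. By Hilbert's Theorem 90 we can write $-\lambda_0\kappa=y_0/\bar y_0$ with $y_0\in L^*$. Put
$$U=X-\tau,\qquad V=X-\bar\tau,\qquad G=U^n+\bar\kappa\,UV^m.$$
Let $Q$ run through the large powers of $p$ with $Q\equiv1\bmod 2m(q^2-1)$, and define
$$j=\frac{Q-1}m,\qquad\lambda=\lambda_0\tau^j,\qquad y=y_0\tau^{j/2},\qquad F=yG+\bar y\bar G\in K[X].$$
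We take for $P$ a primitive polynomial in $A[X]$ proportional to $F$.

\smallskip
\textbf{Step I} (the roots of $F$). Since $q-1$ divides $j/2$, we have $(\tau\bar\tau)^{j/2}=1$. Hence $y/\bar y=-\lambda\kappa$ and $F=\bar y(\bar G-\lambda\kappa G)$. Substitute $Z=\lambda U/V$. Using $\lambda^m=\kappa\tau^Q$ and $\kappa\bar\kappa=\beta$, we find
\begin{align*}
\tau^{-Q}V^n\bigl(Z^m(1-Z)-\tau^Q(\beta Z-1)\bigr)&=\kappa U^m(V-\lambda U)-V^m(\beta\lambda U-V)\\
&=\bar G-\lambda\kappa G.
\end{align*}
So the zeros of $F$, viewed as a binary form of degree $n$, are the images of the solutions of
\begin{equation}\label{fibre}
R(Z)=\tau^Q
\end{equation}
under the M\"obius transformation
$$\mu_\lambda(Z)=\frac{\lambda\tau-\bar\tau Z}{\lambda-Z}.$$

\smallskip
\textbf{Step II} (irreducibility). By Lemma \ref{monodromy}, Equation \eqref{fibre} has Galois group $S_n$ over $\bar\F_q(\tau^Q)$. It has the same group over the purely inseparable extension $E=\bar\F_q(\tau)$. We have $f\in E$ by \eqref{tau}. So $\bar\F_qL=E(T)$ is obtained from $E$ by at most two successive quadratic extensions. Since $A_n$ has no subgroup of index $2$, the Galois group over $\bar\F_qL$ contains $A_n$, and is therefore transitive. Hence $P$ has degree $n$ and is separable and irreducible over $\bar\F_q(T)$.

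\smallskip
\textbf{Step III} (the height). Fix a nonzero $c\in A$ such that the coefficients of $cy_0G$ are integral over $A$. Since $f\tau$ is integral, $cf^{j/2}F\in A[X]$. Since $|\tau|=|\bar\tau|=1$, we have $H(F)\ll1$. Therefore
\begin{equation}\label{Hup}
H(P)\ll|f|^{j/2}\ll|f|^{Q/(2m)}.
\end{equation}

\smallskip
\textbf{Step IV} (two close roots). Since $\tau_0\in\F_{q^2}^*$, we have $\tau_0^Q=\tau_0$ and $\tau_0^j=1$. Thus
$$|\tau^Q-\tau_0|=|\tau-\tau_0|^Q=|f|^{-Q}.$$
By Lemma \ref{double} with $\nu=1$, Equation \eqref{fibre} has solutions $Z_1,Z_2$ with
$$|Z_1-\rho|=|Z_2-\rho|\asymp|Z_1-Z_2|\asymp|f|^{-Q/2}.$$
Let $s$ be the $m$-th root of $\tau/\tau_0$ with $|s-1|=|f|^{-1}$, and put $\lambda_\infty=\lambda_0/s$. Then $\lambda=\lambda_\infty s^Q$, so $|\lambda-\lambda_\infty|\ll|f|^{-Q}$. Put $\theta=\mu_{\lambda_\infty}(\rho)$. If $\theta=\infty$ or $|\theta|>1$, we replace $X$ by $1/X$ throughout, which only reverses the coefficients of $P$. So we may assume that $|\theta|\leq1$. The roots $\alpha=\mu_\lambda(Z_1)$ and $\alpha'=\mu_\lambda(Z_2)$ then satisfy
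$$|\alpha-\alpha'|\asymp|f|^{-Q/2}\qquad\mbox{and}\qquad|\alpha-\theta|,\ |\alpha'-\theta|\ll|f|^{-Q/2}.$$
Now \eqref{Hup} and Lemma \ref{heights}(a) show that $H(P)^m\asymp|f|^{Q/2}$. This gives the first two estimates of the proposition, and the third follows from Lemma \ref{heights}(b).

\smallskip
\textbf{Step V} (the degree of $\theta$). The element $\theta$ is algebraic over $K$, say of degree $d$. By \eqref{gauss},
$$|P(\theta)|\leq H(P)\,|\theta-\alpha|\,|\theta-\alpha'|\ll H(P)^{1-2m}.$$
For large $Q$ we have $P(\theta)\neq0$, so Lemma \ref{liouville} gives $d\geq2m$.

\smallskip
\textbf{Step VI} (rationality over $K_\infty$). Suppose that $\beta$ is split. Then $\rho,\tau_0,\tau_0',c_2\in\F_q$ and $L\subset K_\infty$. We can write $R(Z)-\tau_0=c_2\psi(Z-\rho)^2$, where $\psi(t)=t+\cdots$ is a power series over $\F_q$, invertible under composition. By \eqref{tau},
$$\frac{\tau-\tau_0}{c_2}=\frac{\tau}{c_2(\tau-\tau_0')f}.$$
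This element has even valuation, and by the choice of $b$ its leading coefficient is a square. So it is a square in $K_\infty$. As $Q$ is odd, $(\tau^Q-\tau_0)/c_2$ is a square as well. Applying the inverse of $\psi$ to its two square roots shows that $Z_1,Z_2\in K_\infty$. Hence $\alpha$, $\alpha'$ and their limit $\theta$ lie in $K_\infty$.
\end{proof}

Together with Lemma \ref{heights}(a) and Propositions \ref{even} and \ref{odd}, this proves Theorem \ref{thmA}.

\section{The exponents of Mahler and Koksma}

\subsection{From close conjugates to power series}
We use a nested construction in the manner of \cite{Schmidt,Baker,Bugeaud03}. It is short in our case because the roots converge quickly to a fixed algebraic series of degree greater than $n$, so that Liouville's inequality controls all other approximations.

\begin{proposition}\label{transfer}
Let $n\geq2$, $\delta\geq0$ and $0<\varepsilon\leq1$. Let $\theta\in K_\infty$ be algebraic of degree $d>n$ with $|\theta|\leq1$. Suppose that $\mathcal P$ is an infinite set of primitive separable irreducible polynomials of degree $n$, each with a root $\alpha_P\in K_\infty$, such that
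$$|\alpha_P-\theta|\leq H(P)^{-2\varepsilon}\qquad\mbox{and}\qquad|P'(\alpha_P)|=H(P)^{1-\delta+o(1)}$$
as $H(P)\to\infty$. Then for every sufficiently large $w$ there is a transcendental $\xi\in K_\infty$ with $w_n^*(\xi)=w$ and $w_n(\xi)=w+\delta$.
\end{proposition}

\begin{proof}
Put $C=d(2n^2+1)$ and $C'=n+n(C+1)/\varepsilon$, and let $w>\max(C',\delta)$. Note that $C'\geq\max(C,2n)$.

\smallskip
\textbf{Step I} (construction of $\xi$). We choose inductively $\alpha_k\in K_\infty$ of degree $n$ with $|\alpha_k|\leq1$. We write $P_k$ for the primitive minimal polynomial of $\alpha_k$, and put $H_k=H(P_k)$ and $\ell_k=\lceil(w+1)\log_qH_k\rceil$. Start with $\alpha_1=\alpha_P$ for any $P\in\mathcal P$ with $H(P)>1$.

Given $\alpha_k$, truncate the series $\alpha_k-\theta$ after the term in $T^{-\ell_k}$ and add $T^{-\ell_k}$. Call the result $c_k$, and put $\theta_k=\theta+c_k$. Then
$$|c_k|\leq1,\qquad T^{\ell_k}c_k\in A,\qquad|\theta_k-\alpha_k|=q^{-\ell_k}.$$
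Let $\alpha_{k+1}=\alpha_P+c_k$ for some $P\in\mathcal P$. Translation by $c_k$ changes the height by a factor that is bounded independently of $P$, and by \eqref{lip} it preserves $|P'(\alpha_P)|/H(P)$. Taking $H(P)$ large enough, we can therefore ensure that $H_{k+1}>H_k$, that
$$|\alpha_{k+1}-\theta_k|\leq H_{k+1}^{-\varepsilon}<q^{-\ell_k},$$
and that $|P_k'(\alpha_k)|=H_k^{1-\delta+o(1)}$ as $k\to\infty$. The $\alpha_k$ converge to some $\xi\in K_\infty$ with $|\xi|\leq1$ and
\begin{equation}\label{xi}
|\xi-\alpha_k|=q^{-\ell_k}\asymp H_k^{-w-1},\qquad|\xi-\theta_k|\leq H_{k+1}^{-\varepsilon}.
\end{equation}
Since $w>\delta$, the linear term dominates the Taylor expansion of $P_k$ at $\alpha_k$ for large $k$, and
\begin{equation}\label{Pk}
|P_k(\xi)|=H_k^{-w-\delta+o(1)}.
\end{equation}

\smallskip
\textbf{Step II} (all other polynomials). Let $F\in A[X]$ have degree at most $n$ and large height $H$, and suppose that $F$ is not a multiple of any $P_k$. We claim that
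\begin{equation}\label{others}
|F(\xi)|\geq H^{-C'}.
\end{equation}
Choose $k$ with $q^{\ell_k}\leq H^{2n}<q^{\ell_{k+1}}$. The polynomial $T^{n\ell_k}F(X+c_k)$ lies in $A[X]$ and has height $q^{n\ell_k}H$. It does not vanish at $\theta$, since $d>n$. So Lemma \ref{liouville} gives
$$|F(\theta_k)|\geq H(\theta)^{-n}q^{-nd\ell_k}H^{-(d-1)}\geq H^{-C}.$$
If $H^{C+1}<H_{k+1}^\varepsilon$, then \eqref{lip} and \eqref{xi} give $|F(\xi)-F(\theta_k)|<H^{-C}$, and \eqref{others} follows.

Otherwise $H_{k+1}\leq H^{(C+1)/\varepsilon}$, and Lemma \ref{liouville} gives
$$|F(\alpha_{k+1})|\geq H^{-(n-1)}H_{k+1}^{-n}\geq H^{-C'}.$$
We have $H^n<q^{\ell_{k+1}/2}$ by the choice of $k$, and $H_{k+1}^n\leq q^{\ell_{k+1}/2}$ because $w+1\geq2n$. Hence
$$|F(\xi)-F(\alpha_{k+1})|\leq Hq^{-\ell_{k+1}}<H^{-(n-1)}H_{k+1}^{-n},$$
and \eqref{others} follows again.

\smallskip
\textbf{Step III} (the exponents). Multiplying $P_k$ by a nonzero element of $A$ decreases neither its height nor its absolute value at $\xi$. So \eqref{Pk} and \eqref{others} give $w_n(\xi)=w+\delta$.

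By \eqref{xi}, the $\alpha_k$ approximate $\xi$ with Koksma exponent exactly $w$. Let $\gamma$ be any other element of degree at most $n$ and large height with $|\xi-\gamma|<1$, and let $F$ be its primitive minimal polynomial. If $\gamma$ is conjugate to some $\alpha_k$, then $|\xi-\gamma|\geq H(\gamma)^{-(n-1)}$ by Lemma \ref{heights}(a) and \eqref{xi}. If not, then \eqref{lip} and \eqref{others} give
$$|\xi-\gamma|\geq|F(\xi)|/H(F)\geq H(\gamma)^{-C'-1}.$$
Hence $w_n^*(\xi)=w$.

Finally, there are infinitely many choices at each stage of Step I, and so uncountably many sequences $(\alpha_k)$. The estimates above show that $\xi$ determines the set of the $\alpha_k$ up to finitely many elements. We thus obtain uncountably many $\xi$, and some of them are transcendental.
\end{proof}

Since the $\alpha_k$ lie in $K_\infty$, the conclusion is the same if one defines $w_n^*$ using only approximants in $K_\infty$.

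\subsection{Prescribing the difference}
To obtain values of $\delta$ below $n-1$, we increase the height of the polynomials without changing the distances between their roots.

\begin{proposition}\label{alldelta}
Let $n\geq3$, and let $q>2n+1$ be odd with $p\nmid n-1$. For every $\delta\in[0,n-1]$ there exist $\varepsilon$, $\theta$ and $\mathcal P$ satisfying the hypotheses of Proposition \textup{\ref{transfer}}.
\end{proposition}

\begin{proof}
The pair $(n,q)$ is not exceptional. Take $\theta\in K_\infty$ and the polynomials $P$ with roots $\alpha\in K_\infty$ from Proposition \ref{main}, discarding finitely many so that $|\alpha-\theta|\leq H(P)^{-1}$. The degree of $\theta$ is at least $2n-2>n$. For $\delta=n-1$, these polynomials form a suitable set $\mathcal P$.

Let $\delta<n-1$ and write $H(P)=q^h$. If $\delta>0$, let $P$ vary and put $\ell=\lfloor(n-1-\delta)h/(n\delta)\rfloor$. If $\delta=0$, fix $P$ and let $\ell\to\infty$. In both cases $h\ll\ell$. There are $\gg q^\ell/\ell$ monic irreducible polynomials of degree $\ell$ in $A$, so for large $\ell$ one of them, say $D$, does not divide the leading coefficient $a_n$ of $P$. Let $B$ be the polynomial part of $D(\theta-\alpha)$, increased by $1$ if it is divisible by $D$. Then $D\nmid B$ and $|B/D|\leq1$. Put
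$$\widetilde P(X)=D^nP(X-B/D)\in A[X]\qquad\mbox{and}\qquad\widetilde\alpha=\alpha+B/D.$$
The content of $\widetilde P$ is a power of $D$, and $\widetilde P(0)\equiv a_n(-B)^n\not\equiv0\bmod D$. So $\widetilde P$ is primitive. It is also separable and irreducible, and
$$H(\widetilde P)=q^{h+n\ell},\qquad|\widetilde\alpha-\theta|\leq q^{-\ell},\qquad\frac{|\widetilde P'(\widetilde\alpha)|}{H(\widetilde P)}=\frac{|P'(\alpha)|}{H(P)}\asymp q^{-(n-1)h}\asymp H(\widetilde P)^{-\delta}.$$
Since $h\ll\ell$, we have $|\widetilde\alpha-\theta|\leq H(\widetilde P)^{-2\varepsilon}$ for some fixed $\varepsilon\in(0,1]$. So the polynomials $\widetilde P$ form a suitable set $\mathcal P$.
\end{proof}

Propositions \ref{transfer} and \ref{alldelta} together prove Theorem \ref{thmB}.

\end{document}
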